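# Exact synchronization threshold of large fluctuating delay-coupled networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bernoulli maps coupled with a delay $T_d$ through a directed small-world network whose shortcuts are redrawn every $T_n$ steps. In the limit of many units we obtain the synchronization Lyapunov exponent exactly, for all $T_d$ and $T_n$. It obeys the characteristic equation of a static network, with an effective eigenvalue fixed by a finite matrix. We prove that this exponent governs both the mean square deviation and typical realizations, the latter up to times exponential in the network size. The effective eigenvalue lies strictly between the mean-field value and its square root. The crossover is set by the relaxation time of the units, uniformly in the delay. Switching at every step is optimal, and that case is solved in closed form. A desynchronizing resonance at $T_n=T_d$ survives in infinite networks, with a height of order $T_d^{-2/3}$.

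## I. Introduction

Chaotic units can synchronize without lag even when their interactions are strongly delayed. On a fixed network, the master stability function reduces this problem to the spectrum of the coupling matrix [1], and for long delays the gap of that spectrum decides stability [2,3].

This reduction fails when the links change in time, since successive coupling matrices have no common eigenvectors. Without delay, fast enough switching allows the network to be replaced by its average [4,5]. Finite switching periods have been studied through mean square stability [6] and, recently, for periodic alternation [7].

Jiménez-Martín *et al.* [8] combined delay and random switching in simulations of small-world networks. They found that fast switching enhances synchronization, that slow switching does not, and that stability varies non-monotonically once $T_n$ reaches $T_d$. Their fast-switching threshold did not match the averaged network. D'Huys *et al.* [9] then analysed the linearized dynamics. They obtained the arithmetic mean network for switching faster than the units, a geometric mean for $T_n=T_d$, and a parity effect for two periodically alternating topologies. To our knowledge, the threshold of the random model of Ref. [8] has not been derived for any finite $T_n$.

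In this paper we solve that model, for Bernoulli units and large networks, at every $T_n$ and $T_d$. The deviation between units is a sum over pairs of signal paths, which we evaluate as a pinning problem [10]. The harder step is to show that this average also describes typical networks. The link between products of sparse random matrices and polymers on trees is due to Cook and Derrida [11], and Derrida, Evans and Speer [12] showed that the second moment gives the typical growth in only one of three phases. Here the delay adds interference between arrival times. We prove that the small-world ensemble is nevertheless always in that phase.

Section II introduces the dynamics and the observables. Section III defines the ensemble and its effective eigenvalue. Section IV states the results for fluctuating networks, and Section V concludes. The proofs are in the appendices.

## II. Synchronization of delayed Bernoulli networks

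The $N$ units evolve as

$$u_i(t+1)=(1-\epsilon)f(u_i(t))+\epsilon\sum_jG_{ij}(t)f(u_j(t-T_d)),\tag{1}$$

with $f(x)=ax \bmod 1$, $a>1$ and $0<\epsilon<1$. The rows of $G(t)$ sum to one. A perturbation of the synchronized state obeys

$$\xi(t+1)=\alpha\,\xi(t)+\beta\,G(t)\,\xi(t-T_d),\qquad \alpha=a(1-\epsilon),\quad\beta=a\epsilon .\tag{2}$$

All our results concern Eq. (2). Let $\sigma(t)$ be the standard deviation of the $N$ entries of $\xi(t)$. The *synchronization Lyapunov exponent* (SLE) is the exponential growth rate of $\sigma(t)$.

For static $G$, a mode with eigenvalue $\gamma$ grows as $e^{\lambda t}$, where

$$e^{\lambda T_d}(e^\lambda-\alpha)=\beta\gamma .\tag{3}$$

For long delays this gives the stability condition $\epsilon>(a-1)/(a\Delta)$, where $\Delta=1-|\gamma_2|$ is the spectral gap [8].

We also need a measure of dispersion that ignores outliers. A vector is *$L$-spread* if, for some $m$, at least a quarter of its entries are $\ge m+L/2$ and at least a quarter are $\le m-L/2$. Two independently chosen entries then differ by at least $L$ with probability at least $1/8$, so the standard deviation is at least $L/4$. The initial perturbation of Ref. [8], with independent entries uniform in $[0,A]$, is $A/3$-spread with probability tending to one.

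## III. Effective eigenvalue of small-world networks

Each site $i$ of a ring receives a link from $i+1$. We add $N_s$ directed shortcuts with independent uniform endpoints, allowing repetitions. Here $0<p\le1$, and $N_s$ is either $\lfloor pN\rfloor$ or Poisson with mean $pN$. If $n_i$ shortcuts enter site $i$, each of its inputs has weight $X_i=1/(1+n_i)$. Time is divided into *blocks* $\{bT_n,\dots,bT_n+T_n-1\}$, and an independent network is drawn for each block.

For large $N$, $n_i$ is Poisson with mean $p$. We set

$$c=\langle X\rangle=\frac{1-e^{-p}}{p},\qquad g=\frac1c-1,\qquad D=T_d+1 .$$

Up to $O(1/N)$, $c$ is the modulus of the transverse eigenvalues of the averaged matrix [8].

Follow two signals backwards in time, as they leave the same site at times $s$ and $s'$. In the same block, they choose the same link with probability $\langle(1+n)X^2\rangle=c$. In different blocks, only the ring link is common to both. The probability that they stay together is therefore

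$$w(s,s')=\begin{cases}c,& s,s'\text{ in the same block},\\ c^2,&\text{otherwise.}\end{cases}\tag{4}$$

For $0<z<1$, let $S_k$ and $S'_k$ be independent walkers on the time axis with a common starting point. Each moves backwards by $D+j$ with probability $(1-z)z^j$, $j\ge0$. We define the *effective eigenvalue* $\gamma(z)$ by

$$Z_n(z)=\Big\langle \mathbf 1_{S_n=S'_n}\prod_{k=1}^nw(S_k,S'_k)\Big\rangle,\qquad\gamma(z)=\limsup_{n\to\infty}Z_n(z)^{1/2n}.\tag{5}$$

It can be computed from a finite matrix. Let $\pi_n(m)$ be the probability that $n$ steps add up to $m$, a shifted negative binomial law. For $\mu>1$ and $i,i',j,j'\in\{0,\dots,T_n-1\}$, put

$$R_\mu(ii',jj')=g\sum_{n\ge1}\mu^{-n}\sum_{b\ge0}\pi_n(bT_n+j-i)\,\pi_n(bT_n+j'-i').\tag{6}$$

Appendix A shows that there is exactly one $\mu_*$ at which $R_\mu$ has spectral radius one, and that, for any starting point,

$$\gamma(z)=c\sqrt{\mu_*}.\tag{7}$$

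Adding $T_n$ to $T_d$ shifts both walkers by whole blocks. Hence $\gamma$ depends on the delay only through $T_d \bmod T_n$.

## IV. Fluctuating networks

Let $\lambda_\infty$ be the solution $\lambda>\ln\alpha$ of

$$e^{\lambda T_d}(e^\lambda-\alpha)=\beta\,\gamma(\alpha e^{-\lambda}).\tag{8}$$

It exists and is unique (Appendix B). Our main result is that $\lambda_\infty$ is the SLE of large networks.

**Theorem 1.** *Fix $a,\epsilon,p,T_d,T_n$ and $\delta>0$. There are positive constants $C,\omega,t_0,N_0$ such that the following hold for all $N\ge N_0$ and every initial history.*

*(i) With $\sigma_0=\max_{-T_d\le r\le0}\sigma(r)$,*

$$\langle\sigma(t)^2\rangle\le C\sigma_0^2\,e^{2(\lambda_\infty+\delta)t}\qquad\text{for all }t\ge0.$$

*(ii) If $\xi(0)$ is $L$-spread,*

$$P\big[\sigma(t)\ge Le^{(\lambda_\infty-\delta)t}\big]\ge(1-e^{-\omega N})^t\qquad\text{for all }t\ge t_0.$$

For the perturbation of Ref. [8], this has three consequences.

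- For $0<q\le2$, the upper and lower limits of $(qt)^{-1}\ln\langle\sigma(t)^q\rangle$ as $t\to\infty$ both tend to $\lambda_\infty$ as $N\to\infty$.
- The rate $t^{-1}\ln\sigma(t)$ tends to $\lambda_\infty$ in probability whenever $t,N\to\infty$ with $\ln t=o(N)$.
- If $\lambda_\infty<0$, then $\sigma(t)\to0$ almost surely for every large $N$, by (i) and the Borel–Cantelli lemma.

### A. Critical values of $\epsilon$

Setting $\lambda=0$ in Eq. (8), we find that $\lambda_\infty<0$ exactly when $\alpha<1$ and

$$\epsilon>\frac{a-1}{a\,\Delta_{\rm eff}},\qquad\Delta_{\rm eff}=1-\gamma(\alpha).\tag{9}$$

No long-delay approximation is involved. To describe the effective gap, we introduce

$$\nu=\frac{1-z}{1+z},\qquad\mu_1(y)=\frac{1+\nu^2+\sqrt{(1-\nu^2)^2+4y^2\nu^2}}{2},\qquad\ell=\ln\frac{c}{\gamma^2}.$$

**Theorem 2.** *For all $T_n$, $T_d$ and $0<z<1$ we have $c<\gamma<\sqrt c$, and*

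$$c^2\mu_1(g)\le\gamma^2\le c^2\mu_1(gT_n),\tag{10}$$

$$\ell\le3\left[\frac{g\sqrt z}{4(1-z)T_n}\right]^{2/3}.\tag{11}$$

*The left inequality in Eq. (10) is an equality if and only if $T_n=1$.*

Thus switching at every step is strictly optimal, with the closed form $\gamma=c\sqrt{\mu_1(g)}$. Even then the mean-field gap $1-c$ is not reached, however long the delay.

Since $\mu_1(y)\le1+y\nu$, Eqs. (10) and (11) give

$$\Delta_{\rm eff}\to\begin{cases}1-c=p/2+O(p^2),&T_n(1-\alpha)\to0,\\ 1-\sqrt c=p/4+O(p^2),&T_n(1-\alpha)\to\infty,\end{cases}\tag{12}$$

uniformly in $T_d$. The first line makes the fast-switching rule of Ref. [9] rigorous for this ensemble. The second shows that $T_n\ll T_d$ alone does not produce the enhancement.

The slow limit agrees with the gap $p/4$ that was fitted numerically for static networks in Ref. [8]. The same square root of a mean inverse degree appears in Coste's bound for static random digraphs [13].

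As an example, take $a=1.1$ and $p=1/2$, as in Ref. [8], and evaluate the formulas above. Large networks are stable for all $T_n$ and $T_d$ if $\epsilon\ge0.81$, and for none if $\epsilon\le0.42$. At $\epsilon=0.7$ they are stable for $T_n\le3$ and unstable for $T_n\ge50$, whatever the delay. The recovery seen there at $T_n=1000$ with $N=40$ therefore cannot persist in the linear stability of large networks. This confirms its description as a finite-size effect in the published version of Ref. [8].

### B. Desynchronizing resonance

A small $\ell$ means a small effective gap. The next result shows that $\ell$ is anomalously small when $T_n$ divides $T_d$.

**Theorem 3.** *Fix $p$ and $z$. If $T_n$ divides $T_d$, then*

$$\ell\le\frac{2}{(1-z)T_n}\ln\frac{T_n}{1-z}.\tag{13}$$

*There is $\eta>0$ such that, if $T_n$ is large and $T_d\equiv\pm j \pmod{T_n}$ with $2/(1-z)\le j\le T_n^{1/3}$, then*

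$$\ell\ge\eta\,j/T_n.\tag{14}$$

Take $T_d$ large and $j=\lfloor(T_d/2)^{1/3}\rfloor$. At $T_n=T_d$ we have $\ell=O(\ln T_d/T_d)$. At $T_n=T_d\pm j$, Eqs. (11) and (14) show that $\ell$ is of exact order $T_d^{-2/3}$. Hence the effective gap has a dip around $T_n=T_d$ with a depth of that order.

Since $\beta$ can be tuned at fixed $\alpha$, there are couplings for which the network is unstable at $T_n=T_d$ and stable on both sides. The mechanism is simple: at resonance, two signals rarely meet a switching instant, so they rarely see different networks.

### C. Very long times

One might hope to strengthen Theorem 1(ii) to an almost sure bound as $t\to\infty$ at fixed $N$. In general this is false.

Take Poisson $N_s$, $T_n=1$ and $N=2^k$, and suppose $x=\alpha^D/\beta<1$ is rational. Every stochastic matrix with positive rational entries then has positive probability. Let $J$ have all entries $1/N$, and let $\Pi_l$ be the permutation that flips the $l$-th binary digit of the site label.

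Modulo constant vectors, $T_d$ steps with $J$ followed by one with $(1-x)J+x\Pi_l$ multiply $\xi$ by $\alpha^D(1+\Pi_l)$. Doing this for $l=1,\dots,k$ makes $\xi$ constant, and $T_d$ further steps with $J$ make the whole history constant. This finite sequence occurs almost surely. So $\sigma(t)$ eventually vanishes, even if $\lambda_\infty>0$. Theorem 1(ii) shows that such accidents take a time at least exponential in $N$.

## V. Conclusions and further work

We have obtained the SLE and the synchronization threshold of large fluctuating small-world networks of Bernoulli maps, for arbitrary delay and switching period. A single effective eigenvalue accounts for the enhancement by fast switching, the departure from the mean-field prediction, the slow limit and the resonance at $T_n=T_d$.

Our statements are asymptotic in $N$ and concern linear stability. Finite-size corrections remain to be found. The logistic map also remains open, because its slope changes sign and our lower bound uses the positivity of the path weights.

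## Appendix A: Solution of the two-walker problem

Throughout the appendices, $T=T_n$.

### 1. Renewal equation

Write $w=c^2(1+g\chi)$, where $\chi$ indicates that the walkers are in the same block. Expand the product in Eq. (5), noting that $\chi=1$ at the last step. Splitting the walk at the steps that carry a factor $g\chi$ gives

$$\sum_{n\ge1}(c^2\mu)^{-n}Z_n=\Big(1+\frac1g\Big)\sum_{r\ge1}\sum_j(R_\mu^r)(ii,jj),\tag{A1}$$

where $i$ is the starting position, counted backwards within its block. All entries of $R_\mu$ are positive. So the series converges exactly when the spectral radius $\varrho(\mu)$ of $R_\mu$ is below one. The function $\varrho$ is continuous and strictly decreasing.

The squared modulus of the characteristic function of one step is

$$\hat P(\theta)=\Big[1+\frac{z}{(1-z)^2}|1-e^{i\theta}|^2\Big]^{-1}.$$

By Parseval's identity,

$$h(\mu)\equiv\sum_{n\ge1}\mu^{-n}\sum_m\pi_n(m)^2=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{\hat P}{\mu-\hat P}=\frac{\nu}{\sqrt{(\mu-1)(\mu-\nu^2)}}.$$

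The principal submatrix of $R_\mu$ with $i=i'$ and $j=j'$ has all row sums equal to $gh$. Therefore $\varrho\ge gh$, strictly if $T>1$.

A full row sum of $R_\mu$ equals $g\sum_n\mu^{-n}P[\chi_n=1]$. This is less than $g/(\mu-1)$. By the Cauchy–Schwarz inequality $P[\chi_n=1]\le T\sum_m\pi_n(m)^2$, so it is also at most $gTh$.

Since $\mu_1(y)$ solves $yh(\mu)=1$, the root $\mu_*$ exists and satisfies

$$1<\mu_1(g)\le\mu_*\le\mu_1(gT),\qquad\mu_*<1+g.$$

This proves Eqs. (7) and (10), the equality case, and $c<\gamma<\sqrt c$.

### 2. Slow switching

Average $Z_n$ over the $T$ starting positions, which does not change $\gamma$. Given the steps, walkers at distance $d$ lie in different blocks for a fraction $\min(1,|d|/T)$ of these positions. Jensen's inequality bounds the average from below by

$$c^n\,(\delta_0,H^n\delta_0),\qquad H=e^{-U/2}Pe^{-U/2},\qquad U(d)=\min(1,|d|/T)\ln(1/c).$$

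Here $P$ is the transition operator of $d=S-S'$ on square-summable sequences, with symbol $\hat P$.

The operator $H$ is symmetric with positive entries. Every finitely supported nonnegative vector is thus dominated by a multiple of $H\delta_0$, and the spectral theorem gives $\limsup(\delta_0,H^n\delta_0)^{1/n}=\|H\|$. Hence $e^{-\ell}\ge(\psi,P\psi)/(\psi,e^U\psi)$ for any $\psi\neq0$.

Choose a normalized $\psi(d)\propto e^{-x|d|}$. Then

$$\|\nabla\psi\|^2=2-\frac{2}{\cosh x}\le x^2,\qquad(\psi,|d|\psi)=\frac1{\sinh2x}\le\frac1{2x}.$$

Jensen's inequality in Fourier space gives $(\psi,P\psi)\ge[1+zx^2/(1-z)^2]^{-1}$. Convexity gives $e^U\le1+g|d|/T$. Therefore

$$\ell\le\frac{zx^2}{(1-z)^2}+\frac{g}{2xT}.$$

Minimizing over $x$ yields Eq. (11).

### 3. Resonance

Suppose $T$ divides $T_d$. Up to whole blocks, a step has length $1+j$ with probability $(1-z)z^j$. Start both walkers at the first position of a block, in the direction of motion, and let $n=\lfloor(1-z)T\rfloor+1$.

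A walker covers exactly the distance $T$ in $n$ steps with probability

$$(1-z)\,P[{\rm Bin}(T-1,1-z)=n-1]\ge(1-z)/T,$$

because $n-1$ is a mode of this binomial law. If both walkers do so, they share a block at every step and end together at the first position of a block. Repeating this $k$ times gives $Z_{kn}\ge[c^n(1-z)^2/T^2]^k$, which is Eq. (13).

Now let $T_d\equiv\pm j$. Up to whole blocks, the mean step is $\pm j+1/(1-z)$, with modulus between $j/2$ and $3j/2$. Put $m=\lceil2T/j\rceil$. Between steps $m$ and $2m$ the mean position moves by at least $T$. So at some step $k\in[m,2m]$ it lies within $j\le\sqrt k$ of a block boundary.

By the central limit theorem, for large $T$ the walker $S_k$ falls on each side of that boundary with probability at least some $\eta_1(z)>0$. No block then carries more than $1-\eta_1$ of its law. By independence, the two walkers are in different blocks with probability at least $\eta_1$. From any pair of starting points, therefore,

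$$\Big\langle\prod_{k\le2m}w(S_k,S'_k)\Big\rangle\le c^{2m}[1-\eta_1(1-c)].$$

The Markov property gives $\ell\ge\eta_1(1-c)/2m$, which implies Eq. (14).

## Appendix B: Upper bound on the deviation

### 1. Path expansion

Set $\xi^\circ(r)=\xi(r)$ for $r\le0$ and $\xi^\circ(r)=\alpha^r\xi(0)$ for $r>0$. Iterating Eq. (2) gives

$$\xi(t)=\xi^\circ(t)+\sum_{n\ge1}\sum_{r\ge-T_d}M_n(t,r)\,\xi^\circ(r),$$

$$M_n(t,r)=\beta^n\alpha^{t-r-nD}\sum_sG(s_1)\cdots G(s_n).\tag{B1}$$

The last sum runs over sequences with $s_0=t+T_d$, $s_k\le s_{k-1}-D$ and $s_n=r+T_d$. With two such sequences, define for all integers $t,r$

$$V_n(t,r)=\big(\beta^n\alpha^{t-r-nD}\big)^2\sum_{s,s'}\prod_{k=1}^nw(s_k,s'_k).$$

This is invariant under a common shift of $t$ and $r$ by $T$. For $z=\alpha e^{-\lambda}<1$,

$$\sum_re^{-2\lambda(t-r)}V_n(t,r)=\Big[\frac{\beta e^{-\lambda D}}{1-z}\Big]^{2n}Z_n(z).\tag{B2}$$

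The upper limit of the $2n$-th root of Eq. (B2) is

$$\Phi(\lambda)=\frac{\beta\gamma(z)}{e^{\lambda T_d}(e^\lambda-\alpha)}.$$

The left side of Eq. (B2) shows that $\ln\Phi$ is convex, hence continuous. It is strictly decreasing because $t-r\ge nD$. Since $c<\gamma<\sqrt c$, $\Phi$ runs from $\infty$ to $0$. So Eq. (8) has a unique root.

The sum of Eq. (B2) over $n$ converges for $\lambda>\lambda_\infty$ and diverges for $\lambda<\lambda_\infty$. As $n\le t-r$, we conclude that

$$\sup_{n,t,r}\,e^{-2\lambda(t-r)}V_n(t,r)\ \text{ is finite for }\lambda>\lambda_\infty\text{ and infinite for }\lambda<\lambda_\infty.\tag{B3}$$

### 2. Tree approximation

Consider a random tree in which the children of a vertex are its inputs. Each vertex has one ring child. For each block it also has an independent Poisson($p$) number of shortcut children, labelled by that block.

Assign a uniform site to the root, and an independent uniform site to every shortcut child. A ring child gets the site of its parent plus one. Each vertex receives the initial history of its site, and Eq. (2) is run on the tree.

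Fix a time horizon. Only finitely many blocks and generations matter, so the relevant tree is almost surely finite, with a shape whose law does not depend on $N$. Two of its vertices share a site with probability $o(1)$ as $N\to\infty$.

In the network, reveal the inputs of a uniform site one generation at a time. The numbers of shortcuts found converge in total variation to independent Poisson variables, and their sources are independent and uniform. Hence the network and the tree can be coupled to agree with probability $1-o(1)$. This error does not depend on the initial history.

### 3. Proof of Theorem 1(i)

Let $x$ have zero mean, and write $\|x\|^2=N^{-1}\sum_ix_i^2$. The average $\langle\|M_nx\|^2\rangle$ is the squared prefactor in Eq. (B1) times $\sum_{s,s'}\langle x_Ix_{I'}\rangle$. Here $I$ and $I'$ are the endpoints of two walks on the network. They start at the same uniform site and use the matrices $G(s_k)$ and $G(s'_k)$, respectively.

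By rotation invariance, $\langle x_Ix_{I'}\rangle=\langle\Gamma(I'-I)\rangle$, where $\Gamma(d)=N^{-1}\sum_ix_ix_{i+d}$. We have $|\Gamma|\le\Gamma(0)=\|x\|^2$ and $\sum_d\Gamma(d)=0$.

On the tree, the walks end at the same vertex with probability $\prod_kw(s_k,s'_k)$. Otherwise their last shortcuts differ, or only one of them used a shortcut, and $I'-I$ is uniform. Thus, uniformly in $x$,

$$\langle\|M_n(t,r)x\|^2\rangle=[V_n(t,r)+o(1)]\,\|x\|^2 .$$

Take $\lambda=\lambda_\infty+\delta/2$ and a multiple $K>T_d$ of $T$. The matrices $M_n$ map constant vectors to constant vectors. Minkowski's inequality, Eq. (B3) and $\alpha<e^\lambda$ then give, for $0\le t\le K$,

$$\langle\sigma(t)^2\rangle^{1/2}\le\sigma_0\,[C_1K^2e^{\lambda t}+o(1)],$$

with $C_1$ independent of $K$. Choosing first $K$ and then $N$ large, we obtain

$$\Big\langle\max_{K-T_d\le t\le K}\sigma(t)^2\Big\rangle\le e^{2(\lambda_\infty+\delta)K}\sigma_0^2 .$$

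The networks used after time $K$ are independent of the past. Iterating this bound, and using the previous one for intermediate times, proves (i).

## Appendix C: Lower bound on the deviation

Fix $\lambda$ with $\lambda_\infty-\delta<\lambda<\lambda_\infty$, and let $\xi(0)$ be $L$-spread. We show that the spread grows at rate at least $\lambda$. Steps 1 to 4 take place on the tree. No constant depends on $N$, on $L$ or on the history.

Let $Q(Y;L)$ be the supremum of the probabilities that $Y$ lies in a closed interval of length $L$. We use the Kolmogorov–Rogozin inequality [14]. For independent $Y_v$ and $0<L_v\le L'$,

$$Q\Big(\sum_vY_v;L'\Big)\le C_0L'\Big[\sum_vL_v^2\,\big(1-Q(Y_v;L_v)\big)\Big]^{-1/2},\tag{C1}$$

where $C_0$ is an absolute constant.

### 1. Third moment of the path weights

By Eq. (B3), $e^{-2\lambda(t-r)}V_n(t,r)$ is unbounded. Also $V_n(t+j,r)\ge\alpha^{2j}V_n(t,r)$ for $j\ge0$. We can therefore choose $n$, $r\ge0$ and a multiple $K_0$ of $T$ such that

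$$m_2\equiv V_n(r+K_0,r)>e^{2\lambda K_0}.$$

Let $\rho_v\ge0$ be the entry of $M_n(r+K_0,r)$ between the root and a vertex $v$ of depth $n$. Then $\sum_v\rho_v$ is not random, and $\langle\sum_v\rho_v^2\rangle=m_2$. We claim that

$$m_3\equiv\Big\langle\sum_v\rho_v^3\Big\rangle<m_2^{3/2}.\tag{C2}$$

First, $c_2\equiv\langle X^2\rangle<c^{3/2}$. Indeed, for $0<p\le1$,

$$e^pc_2=\sum_{k\ge0}\frac{p^k}{(k+1)(k+1)!}\le1+\frac p4+\frac{e-5/2}{3}\,p^2<1+\frac p4+\frac{3p^2}{32}.$$

On the other hand, $c\ge e^{-p/2}(1+p^2/24)$, so

$$e^pc^{3/2}\ge e^{p/4}\Big(1+\frac{p^2}{16}\Big)\ge1+\frac p4+\frac{3p^2}{32}.$$

Now expand $m_3$ over three time sequences. At each step, the three walks choose the same link with probability $c_2$, $c_2c$ or $c^3$, according as their times occupy one, two or three blocks. The square root of the product of the three pair weights (4) is $c^{3/2}$, $c^{5/2}$ or $c^3$, respectively. It is never smaller, and it is strictly larger in the first case.

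Define the symmetric matrix $B(s,s')=\prod_kw(s_k,s'_k)^{1/2}$, indexed by time sequences. Dropping the common prefactor of Eq. (B1),

$$m_3<{\rm tr}\,B^3\le({\rm tr}\,B^2)^{3/2}=m_2^{3/2}.$$

This proves Eq. (C2).

### 2. Concatenation

Join $k$ copies of this segment, running from time $K_k=t_1+kK_0$ back to a time $t_1\equiv r\pmod T$, which is fixed in Step 4. For $v$ of depth $kn$, let $\rho_v$ now be the product of the $k$ entries along its ancestral line. Different segments use disjoint sets of parent vertices. So these weights have the law of generation $k$ of a branching random walk.

Biggins' theorem [15] concerns the martingale $W_k=m_2^{-k}\sum_v\rho_v^2$. Let $m(q)=\langle\sum_v\rho_v^q\rangle$ for one generation. If $\langle W_1\ln^+W_1\rangle<\infty$ and $2(\ln m)'(2)<\ln m(2)$, the limit $W$ is almost surely positive on survival.

Here $W_1$ is bounded, and survival is certain because the ring path has positive weight. The derivative condition follows from convexity and Eq. (C2):

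$$(\ln m)'(2)\le\ln m_3-\ln m_2<\tfrac12\ln m_2 .$$

Thus $W_k$ converges in law to some $W>0$. Moreover, $m_2^{-k/2}\max_v\rho_v\to0$ in probability, since the mean sum of the cubes of these normalized weights is $(m_3/m_2^{3/2})^k$.

### 3. Absence of cancellation within a block

A shortcut transmits its source at several times, and these contributions could cancel. The following lemma excludes that.

**Lemma.** *There are a block $B^+$ and a constant $\kappa>0$ with the following property. For all weights $A(s)\ge0$ on $B^+$ with sum $|A|>0$, the variable $Y=\sum_{s\in B^+}A(s)\,\xi_{\rm root}(s-T_d)$ satisfies $Q(Y;\kappa|A|L)\le1-\kappa$.*

*Proof.* We may take $|A|=1$. Let $B^*$ be the block containing $T_d$, and choose $B^+$ with $\min B^+-\max B^*\ge TD$. Let $o_0,o_1,\dots$ be the root and its successive ring descendants.

For $0\le j<T$, let $E_j$ be the following event. Among the blocks from time $0$ up to and including $B^+$, the vertices $o_0,\dots,o_{j-1}$ have no shortcut child, while $o_j$ has exactly one, $y$, labelled $B^*$. Each $E_j$ has a fixed positive probability.

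On $E_j$, condition on everything outside the subtree of $y$. Then $Y$ is a constant plus $\phi_j\cdot\zeta$, where $\zeta(s)=\xi_y(s-T_d)$ for $s\in B^*$. Counting the waiting times between the $j+1$ links gives

$$\phi_j(s)=\frac{\beta^{j+1}}2\sum_{s'\in B^+}A(s')\,\alpha^{x}\binom{x+j}{j},\qquad x=s'-s-(j+1)D\ge0 .$$

Since $A\ge0$, $\phi_j(s)$ is $\alpha^{-s}$ times a polynomial in $s$ of degree exactly $j$. So $\phi_0,\dots,\phi_{T-1}$ form a basis of $\mathbb R^{B^*}$. By compactness in $A$, we can write $\zeta(T_d)=\sum_jk_j\,\phi_j\cdot\zeta$ with $\sum_j|k_j|\le C_2$, uniformly in $A$.

The law of $\zeta$ does not depend on $j$, and $\zeta(T_d)$ is a uniformly chosen entry of $\xi(0)$. For an independent copy $\zeta'$, we thus have $|\zeta(T_d)-\zeta'(T_d)|\ge L$ with probability at least $1/8$. For some $j$, it follows that $|\phi_j\cdot(\zeta-\zeta')|\ge L/C_2$ with probability at least $1/(8T)$.

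For this $j$, $Q(\phi_j\cdot\zeta;L/2C_2)^2\le1-1/(8T)$. Therefore

$$Q(Y;L/2C_2)\le1-P[E_j]\Big(1-\sqrt{1-1/(8T)}\Big),$$

which proves the lemma. ∎

### 4. Dispersion at the root

Fix $t_1>\max B^+$ and let $t\ge K_k$. Mark a vertex $v$ of depth $kn$ if it has exactly one shortcut child labelled $B^+$, and call that child $y(v)$. The marks are independent of each other and of the weights, and each has probability $pe^{-p}$.

Given the weights, $m_2^{-k}\sum_{\rm marked}\rho_v^2$ has mean $pe^{-p}W_k$ and variance at most $W_km_2^{-k}\max_v\rho_v^2$. By Step 2, it converges in law to $pe^{-p}W$. Hence there are $\eta_2>0$ and $\varepsilon_k\to0$ such that, for large $k$, with probability at least $15/16$,

$$\sum_{\rm marked}\rho_v^2\ge\eta_2m_2^k,\qquad\max_v\rho_v\le\varepsilon_km_2^{k/2}.\tag{C3}$$

Condition on everything outside the subtrees of the vertices $y(v)$. These subtrees are disjoint and independent, and

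$$\xi_{\rm root}(t)={\rm const}+\sum_{\rm marked}Y_v,\qquad Y_v=\sum_{s\in B^+}A_v(s)\,\xi_{y(v)}(s-T_d),$$

with fixed $A_v\ge0$.

All path weights are nonnegative, so $|A_v|$ is bounded below by any subset of paths. Keep those that wait at the root until time $K_k$, follow the $k$ segments, wait at $v$, and take the shortcut at the last time of $B^+$. This gives $|A_v|\ge\kappa'\alpha^{t-K_k}\rho_v$, with $\kappa'>0$ independent of $k$ and $t$.

Apply the lemma and Eq. (C1) to the marked vertices with $\rho_v>0$, using

$$L_v=\kappa\kappa'\alpha^{t-K_k}\rho_vL,\qquad L'=\Theta(t)L,\qquad\Theta(t)=\vartheta\,\alpha^{t-K_k}m_2^{k/2}.$$

Choose $\vartheta$ so small that $C_0\vartheta/(\kappa^{3/2}\kappa'\sqrt{\eta_2})\le1/16$. For large $k$, Eq. (C3) ensures $L_v\le L'$, and the conditional value of $Q$ is at most $1/16$. Removing the conditioning,

$$Q(\xi_{\rm root}(t);\Theta(t)L)\le1/8.\tag{C4}$$

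Let $K$ be the first multiple of $T$ with $K\ge K_k$. Since $m_2>e^{2\lambda K_0}$ and $K-kK_0$ is bounded, we can fix $k$ so large that also $\Theta(K)\ge e^{\lambda K}$.

### 5. Proof of Theorem 1(ii)

Fix $t\in[K,2K)$, and let $m$ be a median of $\xi_{\rm root}(t)$. By Eq. (C4) and the tree approximation, the expected number of sites with $\xi_i(t)\ge m+L'/2$ is at least $(3/8-o(1))N$. The same holds for $\xi_i(t)\le m-L'/2$. We show that both numbers exceed $N/4$ with overwhelming probability.

Superpose the networks of the blocks that meet $[0,2K)$, ignoring directions. Call a site *tame* if all sites within distance $2K$ of it have degree at most $d$. The expected number of links within distance $2K+1$ of a site is bounded uniformly in $N$. So for a large fixed $d$, the expected fraction of sites that are not tame is below $1/32$.

Let $F$ count the tame sites on one of the two sides. Then $\langle F\rangle\ge(11/32-o(1))N$.

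Adding a shortcut cannot make a site tame. It can change the value or the status of a tame site only if that site is within distance $2K$ of an endpoint. Such a site is joined to the endpoint by a path of sites of degree at most $d$. Hence $F$ changes by at most $2(1+d+\dots+d^{2K})$.

There are $O(N)$ independent shortcuts. The bounded differences inequality [16] therefore shows that $F<\langle F\rangle-N/16$ has probability exponentially small in $N$. For Poisson $N_s$, we first condition on the numbers of shortcuts. They lie within any fixed fraction of $pN$ except with exponentially small probability, and the conditional mean of $F$ is Lipschitz in them by the bound just proved.

Thus there is $\omega>0$ such that, for large $N$, each $t\in[K,2K)$ and every history with $\xi(0)$ $L$-spread,

$$P\big[\xi(t)\text{ is }\Theta(t)L\text{-spread}\big]\ge1-e^{-\omega N}.\tag{C5}$$

Finally, write any $t\ge K$ as $jK+t'$ with $K\le t'<2K$. The networks after each multiple of $K$ are independent of the past. Apply Eq. (C5) $j$ times with duration $K$ and once with duration $t'$. With probability at least $(1-e^{-\omega N})^{j+1}$,

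$$\sigma(t)\ge\tfrac14\,\Theta(t')\,e^{\lambda jK}L .$$

Since $\lambda>\lambda_\infty-\delta$ and $j+1\le t$, this proves (ii) for $t_0$ large enough.

## References

1. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
2. V. Flunkert, S. Yanchuk, T. Dahms and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).
3. S. Heiligenthal *et al.*, Phys. Rev. Lett. **107**, 234102 (2011).
4. I. V. Belykh, V. N. Belykh and M. Hasler, Physica D **195**, 188 (2004).
5. D. J. Stilwell, E. M. Bollt and D. G. Roberson, SIAM J. Appl. Dyn. Syst. **5**, 140 (2006).
6. O. Golovneva, R. Jeter, I. Belykh and M. Porfiri, Physica D **340**, 1 (2017).
7. R. Jeter, A. Boateng, M. Porfiri and I. Belykh, arXiv:2611.03355 (2026).
8. M. Jiménez-Martín, J. Rodríguez-Laguna, O. D'Huys, J. de la Rubia and E. Korutcheva, arXiv:1610.06507 (2016); revised version in Phys. Rev. E **95**, 052210 (2017).
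9. O. D'Huys, J. Rodríguez-Laguna, M. Jiménez, E. Korutcheva and W. Kinzel, Eur. Phys. J. Spec. Top. (2018), arXiv:1805.03004.
10. G. Giacomin, *Random Polymer Models* (Imperial College Press, 2007).
11. J. Cook and B. Derrida, J. Stat. Phys. **61**, 961 (1990).
12. B. Derrida, M. R. Evans and E. R. Speer, Commun. Math. Phys. **156**, 221 (1993).
13. S. Coste, *The spectral gap of sparse random digraphs*, arXiv:1708.00530.
14. B. A. Rogozin, Theory Probab. Appl. **6**, 97 (1961).
15. J. D. Biggins, J. Appl. Probab. **14**, 25 (1977).
16. C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.
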